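\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\mathbf{E}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\title[Moments of all positive orders]{Stochastic heat equations with fractional multiplicative noises: exact asymptotics for all positive moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\partial_tu=\frac12\Delta u+u\dot W$, where the Gaussian noise $\dot W$ has time covariance $|t|^{-\beta}$ and a spatial covariance which is homogeneous of degree $-a$. The exact large time asymptotics of the $p$-th moment was known for $p=1$ and $p\ge2$. We obtain it for every $p>0$, for the Skorohod and for the Stratonovich solution. Below $p=1$ the moments of the Skorohod solution decay on a new scale: their logarithm is of order $-t^{(4-2\beta-a)/(2+a)}$, $-t(\log t)^{2/(2+a)}$ or $-t$, according as $\beta+a$ is smaller than, equal to or larger than one. The same scale governs the negative moments and the almost sure behavior.
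\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the large time behavior of the solution to
\begin{equation}\label{she}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W,\qquad t>0,\ x\in\R^d,
\end{equation}
where $\dot W$ is a centered Gaussian noise with covariance $|t-s|^{-\beta}\Lambda(x-y)$. Here $0<\beta<1$, and $\Lambda$ is a Riesz kernel, a product of Riesz kernels, or the Dirac mass in dimension one. It is homogeneous of degree $-a$, with $0<a<2$. We write $u$ for the Skorohod solution. When $2\beta+a<2$ there is also a Stratonovich solution, denoted by $u^S$. For a positive random variable $X$ we set $\|X\|_p=(\be X^p)^{1/p}$ if $p\ne0$, and $\|X\|_0=\exp(\be\log X)$. Two exponents will appear:
\[
\chi_+=\frac{4-2\beta-a}{2-a},\qquad \chi_-=\frac{4-2\beta-a}{2+a}.
\]

Different values of $p$ carry different information on \eqref{she}.

\noindent$\bullet$ Moments of high order measure the tall peaks of the solution, and they are the usual way to express intermittency.

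\noindent$\bullet$ Moments of order close to zero measure its typical size. In particular, $\log\|u\|_0$ is the free energy of the associated polymer.

\noindent$\bullet$ Moments of negative order measure how small the solution can be.

\smallskip

The first of these questions is well understood. After the work of Balan and Conus \cite{BC}, it was proved by Hu, Huang, Nualart and Tindel \cite[Theorems 6.4 and 6.6]{HHNT} that for integers $k\ge2$ and large $t$ the logarithm of the $k$-th moment is of order $t^{\chi_+}k^{(4-a)/(2-a)}$. The exact constant was found in \cite{CHSX} for the Stratonovich equation and by Chen \cite{Chen} for the Skorohod equation. L\^e \cite{Le} passed from integers to real $p\ge2$ by hypercontractivity. The result of \cite{CHSS} covers both equations, for $p=1$ and $p\ge2$, and the recent counterpart \cite{BCW} for the wave equation also assumes $p\ge2$. The reason for this restriction is that the Feynman-Kac formula for the moments needs an integer order, while hypercontractivity bounds a moment only by a moment of lower order. For space-time white noise and Dirac initial data, Das and Tsai \cite{DT} reached all $p>0$ through exact formulas. No such formulas are available here, and we know of no earlier asymptotics for $p<1$ in our setting.

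\smallskip

Our results are the following.

\begin{itemize}
\item[(i)] With the variational constant $\cm$ of \eqref{M}, we prove in Theorem \ref{thm:growth} that
\[
\log\|u(t,x)\|_p\sim(p-1)^{\frac2{2-a}}\cm\,t^{\chi_+}\quad(p>1),\qquad
\log\|u^S(t,x)\|_p\sim p^{\frac2{2-a}}\cm\,t^{\chi_+}\quad(p>0).
\]
When $2\beta+a<2$, the range $1<p<2$ could also be reached by adding Minkowski's inequality to the earlier methods. That argument fails for $u$ if $2\beta+a\ge2$, and for $u^S$ if $p<1$.

\item[(ii)] For $0\le p<1$, Theorem \ref{thm:decay} gives $\log\|u(t,x)\|_p\sim-L(p)\,b(t)$ with $0<L(p)<\infty$, where
\begin{equation}\label{b}
b(t)=\begin{cases}t^{\chi_-}&\text{if }\beta+a<1,\\ t(\log t)^{2/(2+a)}&\text{if }\beta+a=1,\\ t&\text{if }\beta+a>1.\end{cases}
\end{equation}
In the first two cases the decay is faster than exponential, we identify $L(p)$, and the result extends to all $p<0$. In the third case we have no formula for $L(p)$, and for $p<0$ we obtain the order $b(t)$ but not a limit.

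\item[(iii)] Almost surely, $\log u(n,x)\sim-L(0)\,b(n)$ along the integers (Corollary \ref{cor:as}).

\item[(iv)] For covariances which are only comparable to power laws, as in \cite[Section 6]{HHNT}, we get matching bounds for all $p>0$ (Corollary \ref{cor:gen}).
\end{itemize}

Our main tool is a two-sided variational bound on $\log\|\cdot\|_p$ which holds for every real $p$. For $p>0$, its upper half adapts Augeri's transportation approach \cite{Au} to the mean-field approximation (see also Eldan \cite{El}). We replace the Gaussian width which appears there by a quenched free energy. This free energy is almost linear in $t$, hence negligible on every scale above except $b(t)=t$. On that scale we view $u$ as a multiplicative chaos on path space, as in \cite{QRV}. We then combine Kahane's inequality with the fractional moment and change of measure methods for directed polymers \cite{CV,La}.

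Section \ref{sec:prel} collects the background. The variational bounds are proved in Section \ref{sec:var}. Sections \ref{sec:growth} and \ref{sec:decay} treat the growing and the decaying moments, respectively.

\smallskip
\noindent\textbf{Notations.} The heat kernel is $G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. We write $B,B'$ for independent Brownian motions, independent of the noise, and $\bp_B,\be_B$ for probability and expectation with respect to them. Positive constants $c,C$ may change from line to line. They may depend on fixed parameters such as $p$, but not on $t$ or on the regularization parameter $\ep\in(0,1)$. Statements of \cite{HHNT} are numbered as in its first arXiv version.

\section{Preliminaries}\label{sec:prel}

\subsection{The noise and the solutions}

The following assumption is in force throughout.

\begin{hypothesis}\label{hyp}
The time covariance is $\gamma(t)=|t|^{-\beta}$ with $0<\beta<1$. The spatial covariance is one of the following:
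\begin{itemize}
\item[(R)] $\Lambda(x)=|x|^{-a}$, with $0<a<\min(2,d)$;
\item[(F)] $\Lambda(x)=\prod_{i=1}^d|x_i|^{-a_i}$, with $0<a_i<1$ and $a=\sum_ia_i<2$;
\item[(W)] $\Lambda=\delta_0$, with $d=a=1$.
\end{itemize}
The initial condition is continuous and satisfies $0<\inf u_0\le\sup u_0<\infty$.
\end{hypothesis}

The function $\Lambda_\ep=G_\ep*\Lambda$ is positive and continuous, and it is the Fourier transform of a finite positive measure $\mu_\ep$. It satisfies $\Lambda_{c^2\ep}(cx)=c^{-a}\Lambda_\ep(x)$. Scaling back to $\Lambda_1$, we get for all $\ep>0$
\begin{equation}\label{Lam}
\Lambda_\ep(x)\le C\ep^{-a/2},\qquad \Lambda_\ep(x)\le C\big(\min_i|x_i|\big)^{-a},\qquad \Lambda_\ep\le C\Lambda\ \text{ in cases (R), (F)}.
\end{equation}

The noise is an isonormal process $W$ on the Hilbert space $\ch$ defined by its covariance. For a continuous path $\omega$ on $[0,t]$, set $A^\ep(\omega)(s,y)=\1_{[0,t]}(s)G_{\ep/2}(\omega_s-y)$. Then
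\[
\langle A^\ep(\omega),A^\ep(\omega')\rangle=Q_t^\ep(\omega,\omega'):=\int_0^t\!\int_0^t\gamma(s-r)\Lambda_\ep(\omega_s-\omega'_r)\,ds\,dr.
\]
Let $u_\theta$ be the Skorohod solution driven by $\sqrt\theta\,W$. By \cite[Theorem 3.6]{HHNT}, after a time reversal which preserves the law of $W$, the variable $u_\theta(t,x)$ is the limit in every $L^n(\Omega)$ of
\begin{equation}\label{FK}
u^\ep_\theta(t,x)=\be_B\Big[u_0(x+B_t)\exp\Big(\sqrt\theta\,W(A^\ep(x+B))-\frac\theta2\|A^\ep(x+B)\|^2\Big)\Big].
\end{equation}
If $2\beta+a<2$, dropping the term $\frac\theta2\|A^\ep\|^2$ with $\theta=1$ gives $u^S$ in the limit \cite[Sections 4.1 and 5.1]{HHNT}. Both solutions thus lie between $\inf u_0$ and $\sup u_0$ times the solution started from $1$. We may and do assume $u_0\equiv1$. The laws are then independent of $x$, and we write $u(t)=u_1(t,0)$. With $\sigma=2-\beta-a/2$, Brownian scaling gives
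\begin{equation}\label{scal}
\{u_\theta(t,x)\}_{x}\overset{(d)}{=}\{u(ct,\sqrt c\,x)\}_x,\qquad c=\theta^{1/\sigma}.
\end{equation}

We split the time covariance as $\gamma=\gamma_1+\gamma_2$, where
\[
\gamma_1(s)=\frac1{\Gamma(\beta)}\int_0^1\lambda^{\beta-1}e^{-\lambda|s|}d\lambda,\qquad
\gamma_2(s)=\frac1{\Gamma(\beta)}\int_1^\infty\lambda^{\beta-1}e^{-\lambda|s|}d\lambda.
\]
Both parts are nonnegative and nonnegative definite. The first is bounded and the second is integrable on $\R$. Accordingly we write $W=W_1+W_2$, with independent terms.

We call a time covariance $g$ \emph{regular} if $g=\gamma_1$, or if $g=\gamma$ and $2\beta+a<2$. In both cases $g(s)\le C|s|^{-\beta'}$ for some $\beta'>0$ with $2\beta'+a<2$. In the Hilbert space built from $g$, the element $A^\ep(B)$ converges in $L^2(\bp_B;\ch)$ to a limit $A=A(B)$, and $\|A^\ep\|\uparrow\|A\|$ (see the proof of \cite[Proposition 4.2]{HHNT}). It is proved in \cite{CHSX} that, as $t\to\infty$,
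\[
\log\be_B\exp\Big(\int_0^t\!\int_0^t|s-r|^{-\beta'}\Lambda(B_s-B_r)\,ds\,dr\Big)=O\big(t^{\frac{4-2\beta'-a}{2-a}}\big).
\]
By scaling, $\|A\|^2$ has all exponential moments for every $t$, and
\begin{equation}\label{expmom}
\log\be_Be^{\lambda\|A\|^2}\le C\lambda^{\frac2{2-a}}\qquad\text{for }\lambda\ge1,\ t\le1.
\end{equation}
For a regular covariance we may therefore let $\ep\to0$ inside expressions such as \eqref{FK}.

\subsection{Some classical inequalities}

Let us list the general facts that we use.

\smallskip\noindent\emph{(i) Entropy.} Let $H(\nu)$ be the relative entropy of a law $\nu$ on paths with respect to Wiener measure. The Gibbs formula reads $\log\be_Be^{f}=\sup_\nu\{\int f\,d\nu-H(\nu)\}$. If $H(\nu)<\infty$, then by F\"ollmer's theorem \cite{Fo} the canonical process under $\nu$ is the sum of a Brownian motion and an absolutely continuous process $\Phi$, and $H(\nu)=\frac12\be_\nu\int|\dot\Phi_s|^2ds$.

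\smallskip\noindent\emph{(ii) Talagrand's inequality} \cite{Ta}, in the dual form of \cite{BG}. If $N$ is a standard Gaussian vector and $f$ is convex and finite, then
\begin{equation}\label{T2}
\log\be\,e^{f(N)}\le\be\sup_h\Big\{f(N+h)-\frac12|h|^2\Big\}.
\end{equation}

\smallskip\noindent\emph{(iii) Kahane's inequality} \cite{Ka}. Let $X,X'$ be centered Gaussian fields on path space with bounded continuous covariances $K\le K'$. Let $Y,Y'$ be the integrals of $e^{X-\frac12\mathrm{Var}X}$ and $e^{X'-\frac12\mathrm{Var}X'}$ against the same probability measure. Then $\|Y\|_p\le\|Y'\|_p$ for $p>1$, and $\|Y\|_p\ge\|Y'\|_p$ for $0<p<1$. This form follows from the one for finite sums by sampling independent paths.

\smallskip\noindent\emph{(iv) Borell's reverse hypercontractivity} \cite{Bo}. The Ornstein-Uhlenbeck semigroup satisfies $\|P_\tau F\|_q\ge\|F\|_p$ whenever $F\ge0$, $q<p<1$ and $e^{-2\tau}=\frac{1-p}{1-q}$. As observed in \cite{Le}, $P_\tau u_1=u_{e^{-2\tau}}$. Together with \eqref{scal} and Jensen's inequality, this yields
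\begin{equation}\label{rev}
\|u(ct)\|_p\le\|u(t)\|_q\le\|u(t)\|_p,\qquad c=\Big(\frac{1-q}{1-p}\Big)^{1/\sigma},\quad q<p<1.
\end{equation}

\smallskip\noindent\emph{(v) Interpolation.} For $Y\ge0$ and $0<p<1$, H\"older's inequality gives
\begin{equation}\label{interp}
\be Y^p\ge(\be Y)^{2-p}\,(\be Y^2)^{p-1}.
\end{equation}

\subsection{Integrable time covariances}

The next lemma relies on the argument of \cite[Theorem 3.2]{HHNT}.

\begin{lemma}\label{lem:schur}
Let $g\ge0$ be even and integrable, and set $J_t=\int_0^t\int_0^tg(s-r)\Lambda_\ep(B_s-B'_r)\,ds\,dr$. Then $\be_Be^{J_t}\le2e^{Ct}$, and $\be_B[e^{J_1}\,|\,B_1=y,B_1'=y']\le C$ for all $y,y'$.
\end{lemma}

\begin{proof}
In both situations $B,B'$ are deterministic shifts of independent copies $X,X'$ of a centered Gaussian process, which is a Brownian motion or a bridge. For $s\in[0,t]^n$ set $\phi_s(\xi)=\be\exp(\imath\sum_j\xi_j\cdot X_{s_j})>0$. In Fourier variables the shifts give factors of modulus one. Using $\phi_s\phi_r\le\frac12(\phi_s^2+\phi_r^2)$, we get
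\[
\be J_t^n\le\int\prod_jg(s_j-r_j)\,\phi_s(\xi)\phi_r(\xi)\,\mu_\ep^{\otimes n}(d\xi)\,ds\,dr
\le\|g\|_{L^1}^n\,\be\Big(\int_0^t\Lambda_\ep(X_s-X_s')\,ds\Big)^n.
\]
It remains to bound the exponential moments of the last integral. For Brownian motions, \eqref{Lam} gives $\sup_x\be\int_0^\tau\Lambda_\ep(x+X_s-X'_s)\,ds\le C\tau^{1-a/2}$. Khasminskii's lemma, with $\tau$ small, yields the bound $2e^{Ct}$. For bridges, we split $[0,1]$ into halves by the Cauchy-Schwarz inequality and reverse time on the second half. We conclude because on $[0,\frac12]$ the bridge has a bounded density with respect to Wiener measure.
\end{proof}

\section{Variational bounds}\label{sec:var}

In this section the time covariance is regular, and $A$ may be replaced by any constant multiple. For $\rho\ge0$ and $q>0$ we set
\[
Z=\be_B\exp\Big(W(A)-\frac\rho2\|A\|^2\Big),\qquad \cR_t(q)=\be\log\be_Be^{qW(A)}.
\]
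When $2\beta+a<2$ and the time covariance is $\gamma$, we have $Z=u(t)$ for $\rho=1$ and $Z=u^S(t)$ for $\rho=0$. If $H(\nu)<\infty$, then $\int\|A\|^2d\nu<\infty$ by the Gibbs formula, and we put $A_\nu=\int A\,d\nu$. Define
\[
V_t(p,\rho,\kappa)=\sup_{\nu:\,H(\nu)<\infty}\Big\{\frac p2\|A_\nu\|^2-\frac\rho2\int\|A\|^2d\nu-\kappa H(\nu)\Big\}.
\]

\begin{proposition}\label{prop:var}
For every $p\in\R$ and $\kappa\in(0,1)$,
\[
V_t(p,\rho,1)\le\log\|Z\|_p\le V_t(p,\rho,\kappa)+(1-\kappa)\,\cR_t\Big(\frac1{1-\kappa}\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Lower bound.} By Jensen's inequality, $\log Z\ge W(A_\nu)-\frac\rho2\int\|A\|^2d\nu-H(\nu)$ almost surely. It remains to note that $\log\|e^{W(k)}\|_p=\frac p2\|k\|^2$ for all $k\in\ch$ and all real $p$.

\smallskip\noindent\emph{Step 2: Separating a shift from the noise.} Write $\log Z=F(W)$. For $h\in\ch$, let $F(W+h)$ be obtained by replacing $W(A)$ with $W(A)+\langle h,A\rangle$. H\"older's inequality gives
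\begin{equation}\label{holder}
F(W+h)\le\Psi(h)+(1-\kappa)\log\be_Be^{W(A)/(1-\kappa)},
\end{equation}
where
\[
\Psi(h)=\kappa\log\be_Be^{(\langle h,A\rangle-\frac\rho2\|A\|^2)/\kappa}
=\max_\nu\Big\{\langle h,A_\nu\rangle-\frac\rho2\int\|A\|^2d\nu-\kappa H(\nu)\Big\}.
\]
The function $\Psi$ is convex and differentiable, and $\nabla\Psi(h)=A_{\nu_h}$, where $\nu_h$ is the maximizing Gibbs measure. Since $\Psi(0)=V_t(0,\rho,\kappa)$, taking expectations in \eqref{holder} settles the case $p=0$.

\smallskip\noindent\emph{Step 3: The case $p>0$.} Let $\Pi_n$ be finite rank projections increasing to the identity. Define $Z_n$ like $Z$, with $W(\Pi_nA)$ in place of $W(A)$. We apply \eqref{T2} to $p\log Z_n$, and then use \eqref{holder} for $Z_n$, with $h$ in the range of $\Pi_n$. This gives
\[
\log\|Z_n\|_p\le\sup_h\Big\{\Psi(h)-\frac{\|h\|^2}{2p}\Big\}+(1-\kappa)\,\be\log\be_Be^{W(\Pi_nA)/(1-\kappa)}.
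\]
Exchanging the suprema over $h$ and $\nu$ shows that the first term is at most $V_t(p,\rho,\kappa)$. In the second term, conditional Jensen's inequality allows us to remove $\Pi_n$. Since $Z_n\to Z$ in $L^1(\Omega)$, Fatou's lemma concludes.

\smallskip\noindent\emph{Step 4: The case $p<0$.} The Cameron-Martin formula and Jensen's inequality give $\log\be Z^p\ge p\,\be F(W+h)-\frac12\|h\|^2$. Dividing by $p$ and using \eqref{holder}, we obtain for all $h$
\[
\log\|Z\|_p\le\Psi(h)+\frac{\|h\|^2}{2|p|}+(1-\kappa)\,\cR_t\Big(\frac1{1-\kappa}\Big).
\]
The right hand side is convex, continuous and coercive in $h$, so it has a minimizer. At this point $h=pA_\nu$ with $\nu=\nu_h$. Hence
\[
\Psi(h)+\frac{\|h\|^2}{2|p|}=\frac p2\|A_\nu\|^2-\frac\rho2\int\|A\|^2d\nu-\kappa H(\nu)\le V_t(p,\rho,\kappa).\qedhere
\]
\end{proof}

We now estimate the error term.

\begin{proposition}\label{prop:quenched}
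For each $q>0$ and all $t\ge3$ we have $\cR_t(q)\le Ct(\log t)^{2/(4-a)}$.
\end{proposition}

\begin{proof}
The law of $\be_Be^{qW(A(x+B))}$ does not depend on $x$. By Jensen's inequality, averaging over $x$ against $G_1$ can only increase $\cR_t(q)$. We may thus suppose that $B$ starts from $0$ at time $-1$.

Let $n=\lceil t\rceil$ and write $W(A)=\sum_{k=1}^nX_k$, where $X_k$ comes from the time interval $[k-1,k]\cap[0,t]$. Fix $m\ge1$ and set $w(x)=(1+|x|)^{(d+1)/m}$. By H\"older's inequality,
\begin{equation}\label{three}
\big(\be_Be^{qW(A)}\big)^3\le
\be_B\Big[\prod_{k\text{ odd}}\frac{e^{3qX_k}}{w(B_{k-2})}\Big]\,
\be_B\Big[\prod_{k\text{ even}}\frac{e^{3qX_k}}{w(B_{k-2})}\Big]\,
\be_B\Big[\prod_{k=1}^nw(B_{k-2})\Big].
\end{equation}
Put $U_k(y)=\be_B[e^{3qX_k}\,|\,B_{k-1}=y]$. Since $G_1(x-y)\le C_d(1+|x|)^{d+1}(1+|y|)^{-d-1}$, we have
\[
\be_B[e^{3qX_k}\,|\,B_{k-2}=x]\le\Big(\int G_1(x-y)U_k(y)^mdy\Big)^{1/m}\le w(x)Y_k,
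\]
where $Y_k^m=C_d\int(1+|y|)^{-d-1}U_k(y)^mdy$. By the Markov property, the product of the first two factors in \eqref{three} is at most $\prod_kY_k$. Minkowski's inequality and \eqref{expmom} give $\log\|U_k(y)\|_m\le Cm^{2/(2-a)}$. Therefore
\[
\be\log Y_k\le\log\|Y_k\|_m\le Cm^{2/(2-a)}.
\]
The variable $1+\sup_{s\le n}|B_s|$ has $L^{n(d+1)}$ norm at most $Cn$, so the logarithm of the third factor is at most $Cnm^{-1}\log n$. We have shown that
\[
\cR_t(q)\le Ct\big(m^{2/(2-a)}+m^{-1}\log t\big),
\]
and we choose $m=(\log t)^{(2-a)/(4-a)}$.
\end{proof}

\section{Growth of the moments}\label{sec:growth}

Consider the constant
\begin{equation}\label{M}
\cm=\frac12\sup_f\Big\{\int_{[0,1]^2\times\R^{2d}}\frac{\Lambda(x-y)}{|s-r|^{\beta}}f^2(s,x)f^2(r,y)\,dx\,dy\,ds\,dr-\int_0^1\!\int_{\R^d}|\nabla_xf|^2dx\,ds\Big\},
\end{equation}
where $f(s,\cdot)\in W^{1,2}(\R^d)$ has unit $L^2$ norm for each $s$. Chen \cite{Chen} (see also \cite{Le,CHSS}) proved that under Hypothesis \ref{hyp} we have $0<\cm<\infty$ and
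\begin{equation}\label{known}
\lim_{t\to\infty}t^{-\chi_+}\log\|u_\theta(t)\|_p=\big((p-1)\theta\big)^{\frac2{2-a}}\cm\qquad\text{for }p\ge2,\ \theta>0.
\end{equation}

\begin{theorem}\label{thm:growth}
Assume Hypothesis \ref{hyp} and let $x\in\R^d$.
\begin{itemize}
\item[(i)] For every $p>1$, $\ \lim_{t\to\infty}t^{-\chi_+}\log\|u(t,x)\|_p=(p-1)^{\frac2{2-a}}\cm$.
\item[(ii)] If $2\beta+a<2$, then for every $p>0$, $\ \lim_{t\to\infty}t^{-\chi_+}\log\|u^S(t,x)\|_p=p^{\frac2{2-a}}\cm$.
\end{itemize}
\end{theorem}

\begin{proof}
For a regular covariance $g$ and $\theta>0$, set $\cv^g_t(\theta)=\sup_\nu\{\frac\theta2\|A_\nu\|^2-H(\nu)\}\ge0$, with the norm built from $g$. Since $\chi_+>1$, the error term of Proposition \ref{prop:var} is $o(t^{\chi_+})$.

\smallskip\noindent\emph{Step 1: Lower bound.} We use Chen's device \cite{Chen} of testing against an exponential. Let $W_g$ be the part of $W$ with time covariance $g$, and let $\mathcal E(h)=e^{W_g(h)-\|h\|^2/2}$. By \eqref{FK},
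\[
\be[u_\theta(t)\,\mathcal E(h)]=\be_Be^{\sqrt\theta\langle h,A\rangle}\ge\exp\big(\sqrt\theta\langle h,A_\nu\rangle-H(\nu)\big).
\]
For $p>1$ we have $\|\mathcal E(h)\|_{p/(p-1)}=\exp\frac{\|h\|^2}{2(p-1)}$. We apply H\"older's inequality with $h=(p-1)\sqrt\theta A_\nu$ and find
\begin{equation}\label{low}
\log\|u_\theta(t)\|_p\ge\cv_t^g\big((p-1)\theta\big).
\end{equation}

\noindent\emph{Step 2: Upper bound for $1<p\le2$.} The exponential in \eqref{FK} factors as $M_1M_2$, where $M_i$ is built from $W_i$. Let $Q^{\ep}_{t,2}$ be defined like $Q_t^\ep$, with $\gamma_2$ in place of $\gamma$. For conjugate exponents $r,r'>1$, H\"older's inequality and Lemma \ref{lem:schur} give
\[
\be_{W_2}\big[u_\theta^\ep(t)^2\big]=\be_B\big[M_1(B)M_1(B')e^{\theta Q^\ep_{t,2}(B,B')}\big]\le Ce^{Ct}\big(\be_BM_1^r\big)^{2/r}.
\]
Since $p\le2$, it follows that $\|u^\ep_\theta(t)\|_p\le Ce^{Ct}\|\be_BM_1^r\|_{p/r}^{1/r}$.

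As $\ep\to0$, $\be_BM_1^r$ converges to the variable $Z$ of Section \ref{sec:var} for the covariance $\gamma_1$, with $r\sqrt\theta A$ in place of $A$ and $\rho=1/r$. We apply Proposition \ref{prop:var} with exponent $p/r$ and $\kappa=1/r$. Because $\int\|A\|^2d\nu\ge\|A_\nu\|^2$, the variational term is at most $r^{-1}\cv_t^{\gamma_1}(r^2(p-1)\theta)$. Thus, for every $r>1$,
\begin{equation}\label{up}
\log\|u_\theta(t)\|_p\le\cv_t^{\gamma_1}\big(r^2(p-1)\theta\big)+o(t^{\chi_+}).
\end{equation}

\noindent\emph{Step 3: Conclusion.} Take $p=2$ in \eqref{known}, \eqref{low} and \eqref{up}, and let $r\downarrow1$. We obtain
\begin{equation}\label{Vlim}
\lim_{t\to\infty}t^{-\chi_+}\cv_t^{g}(\theta)=\theta^{\frac2{2-a}}\cm\qquad\text{for all }\theta>0,
\end{equation}
first for $g=\gamma_1$. If $\gamma$ is regular, \eqref{Vlim} also holds for $g=\gamma$, by \eqref{low} and the inequality $\cv_t^\gamma\ge\cv_t^{\gamma_1}$. Now (i) follows from \eqref{low}, \eqref{up} and \eqref{Vlim} when $p<2$, and from \eqref{known} when $p\ge2$. For (ii), Proposition \ref{prop:var} with $\rho=0$ reads
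\[
\cv_t^\gamma(p)\le\log\|u^S(t)\|_p\le\kappa\,\cv_t^\gamma(p/\kappa)+o(t^{\chi_+}).
\]
We use \eqref{Vlim} and let $\kappa\uparrow1$.
\end{proof}

\section{Decay of the moments}\label{sec:decay}

In cases (R) and (F), let $Q_t$ be defined like $Q_t^\ep$ with $\Lambda$ in place of $\Lambda_\ep$, where $\Lambda=+\infty$ at its singularities. For a law $\pi$ on paths, set
\[
D_t(\pi)=\int Q_t(\omega,\omega)\,\pi(d\omega),\qquad\overline Q_t(\pi)=\iint Q_t(\omega,\omega')\,\pi(d\omega)\pi(d\omega').
\]
The formula $|x|^{-a}=c\int_0^\infty\lambda^{a/2-1}e^{-\lambda|x|^2}d\lambda$ shows that $\Lambda$ is an increasing limit of bounded continuous nonnegative definite functions. Hence $0\le\overline Q_t\le D_t$, and both functionals are lower semicontinuous for weak convergence. For $\phi\in C([0,1];\R^d)$, let $I(\phi)=\frac12\int_0^1|\dot\phi_s|^2ds$ if $\phi$ is absolutely continuous with $\phi_0=0$, and $I(\phi)=\infty$ otherwise. Finally, set $\Lambda_*=\min_{|x|=1}\Lambda(x)$, and recall $b(t)$ from \eqref{b}.

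\begin{theorem}\label{thm:decay}
Assume Hypothesis \ref{hyp} and let $x\in\R^d$. Let $p<1$, and suppose that $p\ge0$ if $\beta+a>1$. Then there exists $L(p)\in(0,\infty)$ such that
\[
\lim_{t\to\infty}\frac{\log\|u(t,x)\|_p}{b(t)}=-L(p).
\]
Moreover:
\begin{itemize}
\item[(i)] If $\beta+a<1$, then
\begin{equation}\label{Lp}
L(p)=\inf_\pi\Big\{\int I\,d\pi+\frac12D_1(\pi)-\frac p2\overline Q_1(\pi)\Big\},
\end{equation}
where $\pi$ ranges over laws with $D_1(\pi)<\infty$. For $0\le p<1$ this reduces to
\[
L(p)=(1-p)^{\frac2{2+a}}\inf_\phi\Big\{I(\phi)+\frac12Q_1(\phi,\phi)\Big\}.
\]
\item[(ii)] If $\beta+a=1$, then $L(p)=\frac{2+a}{2a}\big(a\Lambda_*\min(1,1-p)\big)^{\frac2{2+a}}$.
\item[(iii)] If $\beta+a>1$ and $p<0$, all limit points of $-t^{-1}\log\|u(t,x)\|_p$ lie between $L(0)$ and $(1-p)^{1/\sigma}L(0)$.
\end{itemize}
\end{theorem}

We prove the three cases in turn. If $\beta+a\le1$, then $a<1$, so we are in case (R) or (F) and $\gamma$ is regular. By \eqref{Lam} and dominated convergence, $\|A_\nu\|^2=\overline Q_t(\nu)$ and $\int\|A\|^2d\nu=D_t(\nu)$. Furthermore $t(\log t)^{2/(4-a)}=o(b(t))$. Propositions \ref{prop:var} and \ref{prop:quenched} therefore give, for each $\kappa\in(0,1)$,
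\begin{equation}\label{sand}
\kappa\,S_t-o(b(t))\le-\log\|u(t)\|_p\le S_t,\qquad
S_t=\inf_\nu\Big\{H(\nu)+\frac12D_t(\nu)-\frac p2\overline Q_t(\nu)\Big\}.
\end{equation}
Here we have used that $D_t-p\overline Q_t\ge0$. In the first two cases it thus suffices to prove that $S_t/b(t)\to L(p)$.

\subsection{The case $\beta+a<1$}

Let $L(p)$ be defined by \eqref{Lp}. Set $J=\frac12D_1-\frac p2\overline Q_1$ if $p<0$, and $J=\frac{1-p}2D_1$ if $0\le p<1$. This functional is lower semicontinuous. It is at most $\frac12D_1-\frac p2\overline Q_1$, with equality for Dirac masses. Consequently
\[
L(p)=\inf_\pi\Big\{\int I\,d\pi+J(\pi)\Big\}.
\]
For $0\le p<1$ this infimum may be restricted to Dirac masses, and the substitution $\phi\mapsto(1-p)^{1/(2+a)}\phi$ gives the second formula in (i). A straight line has finite energy because $\beta+a<1$, so $L(p)<\infty$. Since $|\phi_s-\phi_r|^2\le2I(\phi)$, we have $Q_1(\phi,\phi)\ge cI(\phi)^{-a/2}$, so $L(p)>0$.

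Put $\eta=t^{-\chi_-}$ and $R^2=t^{1+\chi_-}$, so that $t^{2-\beta}R^{-a}=\eta^{-1}$. The map $\omega\mapsto\omega(t\,\cdot)/R$ sends Wiener measure to the law of $\sqrt\eta B$ on $[0,1]$. If $H_\eta$ denotes the entropy relative to this law, then
\[
\eta S_t=\inf_\nu\Big\{\eta H_\eta(\nu)+\frac12D_1(\nu)-\frac p2\overline Q_1(\nu)\Big\}.
\]
We pass to the limit by the weak convergence method of \cite{BD}.

\smallskip\noindent\emph{Step 1: Upper bound.} Let $\int I\,d\pi+D_1(\pi)<\infty$. Let $\nu_\eta$ be the law of $\Phi+\sqrt\eta B$, where $\Phi$ has law $\pi$ and is independent of $B$. By convexity of the entropy and the Cameron-Martin formula, $\eta H_\eta(\nu_\eta)\le\int I\,d\pi$. With $\Phi'$ an independent copy of $\Phi$,
\begin{align*}
D_1(\nu_\eta)&=\be\iint\gamma(s-r)\Lambda_{\eta|s-r|}(\Phi_s-\Phi_r)\,ds\,dr,\\
\overline Q_1(\nu_\eta)&=\be\iint\gamma(s-r)\Lambda_{\eta(s+r)}(\Phi_s-\Phi'_r)\,ds\,dr.
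\end{align*}
By \eqref{Lam} and dominated convergence these tend to $D_1(\pi)$ and $\overline Q_1(\pi)$. Hence $\limsup\eta S_t\le L(p)$.

\smallskip\noindent\emph{Step 2: Lower bound.} Take $t\to\infty$ along any sequence, and let $\nu_\eta$ be within $o(1)$ of the infimum. By Step 1, $\eta H_\eta(\nu_\eta)$ is bounded. By F\"ollmer's theorem, $\nu_\eta$ is the law of the sum of $\sqrt\eta$ times a Brownian motion and a process whose law $\pi_\eta$ satisfies $\int I\,d\pi_\eta=\eta H_\eta(\nu_\eta)$. The level sets of $I$ are compact, so $(\pi_\eta)$ is tight. Along a subsequence, $\pi_\eta$ and $\nu_\eta$ converge to the same law $\pi$. Along this subsequence, lower semicontinuity gives
\[
\liminf\eta S_t\ge\liminf\Big\{\int I\,d\pi_\eta+J(\nu_\eta)\Big\}\ge\int I\,d\pi+J(\pi)\ge L(p).\qed
\]

\subsection{The case $\beta+a=1$}

Set $\alpha=\min(1,1-p)$, and let $L(p)$ be as in (ii). We shall use that $\frac12v^2+Kv^{-a}$ is minimal when $v^{2+a}=aK$, with minimum $\frac{2+a}{2a}(aK)^{2/(2+a)}$.

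\smallskip\noindent\emph{Step 1: Lower bound.} Write $H(\nu)=\frac12v^2t$, and fix $\delta\in(0,1)$. The drift $\Phi$ in F\"ollmer's theorem satisfies $\be_\nu\int_0^{t-\tau}|\Phi_{s+\tau}-\Phi_s|^2ds\le\tau^2v^2t$. By Minkowski's inequality, for $1\le\tau\le\delta t$,
\[
\frac1{t-\tau}\int_0^{t-\tau}\be_\nu|\omega_{s+\tau}-\omega_s|^2ds\le\frac{\tau^2(v+\sqrt d)^2}{1-\delta}.
\]
We now use the bound $\Lambda(x)\ge\Lambda_*|x|^{-a}$ and Jensen's inequality for $y\mapsto y^{-a/2}$. This gives
\[
D_t(\nu)\ge2\int_1^{\delta t}\tau^{-\beta}\int_0^{t-\tau}\be_\nu\Lambda(\omega_{s+\tau}-\omega_s)\,ds\,d\tau
\ge\frac{2\Lambda_*(1-\delta)^{1+a/2}\,t\log(\delta t)}{(v+\sqrt d)^{a}}.
\]
Since $D_t-p\overline Q_t\ge\alpha D_t$, we deduce that
\[
S_t\ge t\inf_{v\ge0}\Big\{\frac{v^2}2+\frac{\alpha\Lambda_*(1-\delta)^{1+a/2}\log(\delta t)}{(v+\sqrt d)^a}\Big\}.
\]
Letting $t\to\infty$ and then $\delta\to0$ gives $\liminf S_t/b(t)\ge L(p)$.

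\smallskip\noindent\emph{Step 2: Upper bound for $p\ge0$.} Choose a unit vector $\mathbf e$ with $\Lambda(\mathbf e)=\Lambda_*$, and let $v^{2+a}=a\alpha\Lambda_*\log t$. Let $X$ solve $dX=-X\,ds+dB$ with $X_0=0$, and let $\nu$ be the law of $(vs\mathbf e+X_s)_{s\le t}$. Girsanov's theorem gives
\[
H(\nu)=\frac12\be\int_0^t|v\mathbf e-X_s|^2ds=\frac12v^2t+O(t).
\]
Both $D_t(\nu)$ and $\overline Q_t(\nu)$ have the form $\iint\gamma(s-r)\Lambda_{w(s,r)}(v(s-r)\mathbf e)\,ds\,dr$, with a variance satisfying $c\min(1,|s-r|)\le w(s,r)\le2$. By \eqref{Lam}, the region $|s-r|\le1$ contributes $O(t)$. On its complement, homogeneity shows that the integrand is $(1+o(1))\Lambda_*v^{-a}|s-r|^{-1}$, uniformly as $v\to\infty$. Thus both quantities equal $(2+o(1))\Lambda_*v^{-a}t\log t$, and $S_t\le(L(p)+o(1))\,b(t)$.

\smallskip\noindent\emph{Step 3: Upper bound for $p<0$.} We replace $v$ by $\zeta v$, where $\zeta$ is uniform on $[1,1+\delta]$ and independent of $X$. Then
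\[
H(\nu)\le\tfrac12(1+\delta)^2v^2t+O(t),\qquad D_t(\nu)\le(2+o(1))\Lambda_*v^{-a}t\log t.
\]
Let $\zeta'$ be an independent copy of $\zeta$. Since $a<1$, we have $\be|\zeta s-\zeta'r|^{-a}\le C_\delta\max(s,r)^{-a}$. Therefore, by \eqref{Lam},
\[
\overline Q_t(\nu)\le C_\delta v^{-a}\int_0^t\!\int_0^t|s-r|^{-\beta}\max(s,r)^{-a}ds\,dr=O(t).
\]
This gives $\limsup S_t/b(t)\le(1+\delta)^2L(p)$, and we let $\delta\to0$.\qed

\subsection{The case $\beta+a>1$}

Now $\gamma$ need not be regular, so we work with $u^\ep$ and let $\ep\to0$ at the end of each step. In Steps 1 to 4 we fix $0<p<1$. Let $\square=[0,1)^d$ and
\[
m(t)=\be\Big(\int_\square u(t,y)\,dy\Big)^p.
\]
Define $m^\ep$ in the same way from $u^\ep$, so that $m^\ep(t)\to m(t)$. Jensen's inequality gives $\be u(t)^p\le m(t)\le1$.

\smallskip\noindent\emph{Step 1: An exponential lower bound.} Let $E$ be the set of paths with $|\omega_s^i-s|\le1$ for all $s\le t$ and all coordinates $i$. By the Cameron-Martin formula and the small ball estimate, $\bp_B(E)\ge e^{-Ct}$ for $t\ge1$. If $\omega,\omega'\in E$ and $|s-r|\ge4$, every coordinate of $\omega_s-\omega'_r$ has modulus at least $|s-r|/2$. By \eqref{Lam}, and because $\beta+a>1$, these pairs $(s,r)$ contribute at most $Ct$ to $Q_t^\ep(\omega,\omega')$.

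Let $Y\le u^\ep(t)$ be obtained by restricting the expectation \eqref{FK} to $E$. Then $\be Y=\bp_B(E)$. Lemma \ref{lem:schur} with $g=\gamma\1_{[-4,4]}$ gives $\be Y^2\le e^{Ct}$. By \eqref{interp},
\begin{equation}\label{explow}
m(t)\ge\be u(t)^p\ge e^{-Ct},\qquad t\ge1.
\end{equation}

\noindent\emph{Step 2: Submultiplicativity.} Consider paths on $[0,t+1+s]$ started uniformly in $\square$. We remove the noise on $[t,t+1]$ and use independent noises on the two remaining intervals. This decreases the covariance $Q^\ep_{t+1+s}$. By Kahane's inequality and the Markov property,
\[
m^\ep(t+1+s)\le\be\Big(\iint\mathcal Z(dy)\,G_1(y-z)\,\tilde u^\ep(s,z)\,dz\Big)^p.
\]
Here $\mathcal Z$ is the unnormalized polymer measure of the position at time $t$, and $\tilde u^\ep$ is an independent copy of $u^\ep$. We split $y$ and $z$ over unit cubes and use $(\sum x_i)^p\le\sum x_i^p$. With $c_k=\sup_{y,z\in\square}G_1(k+y-z)$, stationarity yields
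\[
m^\ep(t+1+s)\le m^\ep(s)\sum_{k\in\mathbb Z^d}c_k^p\sum_{j\in\mathbb Z^d}\be\,\mathcal Z(j+\square)^p.
\]
For $|j|\le t^2$ we bound $\be\,\mathcal Z(j+\square)^p$ by $m^\ep(t)$. For $|j|>t^2$ we bound it by $\bp_B(B_t\in j+\square)^p$, and these terms sum to at most $Ce^{-ct^3}$. Letting $\ep\to0$ and using \eqref{explow}, we get
\[
m(t+1+s)\le Ct^{2d}m(t)\,m(s),\qquad t\ge1,\ s\ge0.
\]
Iterating, we find for every $T\ge1$
\begin{equation}\label{fekete}
\limsup_{s\to\infty}\frac{\log m(s)}s\le\frac{\log(CT^{2d}m(T))}{T+1}.
\end{equation}
Taking the lower limit in $T$ shows that $\ell=\lim t^{-1}\log m(t)$ exists. It is finite by \eqref{explow}.

\smallskip\noindent\emph{Step 3: The limit is negative.} Let $R^2=T^{1+\chi_-}$ and $h=\lambda\1_{[0,T]}\otimes G_{R^2}$, with $\lambda>0$. Then $\|h\|^2=C\lambda^2T^{\chi_-}$. Moreover
\[
\langle h,A^\ep(\omega)\rangle=\lambda\int_0^T\!\int_0^T\gamma(s-r)\Lambda_{R^2+\ep/2}(\omega_r)\,ds\,dr
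\]
is nonnegative, and it is at least $c\lambda T^{\chi_-}$ when $\sup|\omega|\le R$. A Brownian motion started in $\square$ leaves this ball before time $T$ with probability at most $Ce^{-cT^{\chi_-}}$.

Set $Y=\int_\square u^\ep(T,y)\,dy$ and $\mathcal E=e^{-W(h)-\|h\|^2/2}$. H\"older's inequality gives
\[
\|Y\|_p\le\be[Y\mathcal E]\,\|\mathcal E^{-1}\|_{\frac p{1-p}}
=\be_B\big[e^{-\langle h,A^\ep\rangle}\big]\,e^{\frac{\|h\|^2}{2(1-p)}}
\le\big(e^{-c\lambda T^{\chi_-}}+Ce^{-cT^{\chi_-}}\big)e^{C\lambda^2T^{\chi_-}}.
\]
For small $\lambda$ we obtain $m(T)\le Ce^{-cT^{\chi_-}}$. The right hand side of \eqref{fekete} is therefore negative for large $T$, so $\ell<0$.

\smallskip\noindent\emph{Step 4: Removing the spatial average.} We already know that $\limsup t^{-1}\log\be u(t)^p\le\ell$. For the converse, consider paths on $[0,t+1]$. Write $A^\ep=A'+A''$, where $A'$ comes from $[0,1]$ and $A''$ from $[1,t+1]$. Let $\delta>0$, and let $\widetilde W,W',W''$ be independent copies of $W$. The two fields
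\[
W(A^\ep)+\widetilde W(\delta^{-1/2}A'-\delta^{1/2}A'')\qquad\text{and}\qquad
\sqrt{1+\delta^{-1}}\,W'(A')+\sqrt{1+\delta}\,W''(A'')
\]
have the same covariance. Averaging over $\widetilde W$ by Jensen's inequality, and then using the Markov property, we get
\[
\be u^\ep(t+1)^p\ge\be Y^p,\qquad Y=\be_B[M'f(B_1)].
\]
Here $M'$ is the normalized exponential of $\sqrt{1+\delta^{-1}}\,W'(A')$, and $f$ is $\1_\square$ times a copy of $u^\ep_{1+\delta}(t,\cdot)$ built from $W''$.

Conditionally on $f$, the variable $Y$ has mean $\bar f=\be_Bf(B_1)\ge c\int_\square f$. By the second part of Lemma \ref{lem:schur}, its conditional second moment is
\[
\be_B\big[e^{(1+\delta^{-1})Q_1^\ep(B,B')}f(B_1)f(B_1')\big]\le C_\delta\bar f^{\,2}.
\]
Thus \eqref{interp} gives $\be Y^p\ge c_\delta\,\be(\int_\square f)^p$. We let $\ep\to0$ and apply \eqref{scal}, which yields
\[
\be u(t+1)^p\ge c_\delta\,m\big((1+\delta)^{1/\sigma}t\big).
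\]
Since $\delta$ is arbitrary, $t^{-1}\log\be u(t)^p\to\ell$. This proves the theorem for $0<p<1$, with $L(p)=-\ell/p$.

\smallskip\noindent\emph{Step 5: The case $p\le0$.} The function $L$ is nonincreasing on $(0,1)$. By \eqref{rev} with $q=0$, all limit points of $-t^{-1}\be\log u(t)$ lie between $L(p)$ and $(1-p)^{-1/\sigma}L(p)$, for every $p\in(0,1)$. Hence $L(0)=\lim_{p\downarrow0}L(p)$ is finite and positive, and it is the required limit for $p=0$. Finally, (iii) follows from \eqref{rev} applied to a negative exponent and the exponent $0$.\qed

\subsection{Two consequences}

\begin{corollary}\label{cor:as}
Assume Hypothesis \ref{hyp} and let $x\in\R^d$. Then $\log u(n,x)/b(n)\to-L(0)$ almost surely as $n\to\infty$ along the integers.
\end{corollary}

\begin{proof}
Fix $\delta>0$. The function $b$ is regularly varying. By \eqref{rev} and Theorem \ref{thm:decay}, there is thus a small $p>0$ such that, for large $n$, both $\log\|u(n)\|_p$ and $\log\|u(n)\|_{-p}$ are within $\delta b(n)$ of $-L(0)b(n)$. Markov's inequality gives
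\[
\bp\big(|\log u(n)+L(0)b(n)|>2\delta b(n)\big)\le2e^{-p\delta b(n)},
\]
and the Borel-Cantelli lemma applies.
\end{proof}

We close with the covariances of \cite[Theorem 6.4]{HHNT}.

\begin{corollary}\label{cor:gen}
Let $\gamma,\Lambda,u_0$ satisfy Hypothesis \ref{hyp}. Let $\tilde\gamma,\tilde\Lambda$ be nonnegative definite, with $c\gamma\le\tilde\gamma\le C\gamma$ and $c\Lambda\le\tilde\Lambda\le C\Lambda$, and let $\tilde u,\tilde u^S$ be the corresponding solutions. Then, as $t\to\infty$,
\[
\log\|\tilde u(t,x)\|_p\asymp t^{\chi_+}\quad(p>1),\qquad
-\log\|\tilde u(t,x)\|_p\asymp b(t)\quad(0<p<1).
\]
If $2\beta+a<2$, then also $\log\|\tilde u^S(t,x)\|_p\asymp t^{\chi_+}$ for all $p>0$.
\end{corollary}

\begin{proof}
The regularized covariance of the new noise lies between $\theta_1Q_t^\ep$ and $\theta_2Q_t^\ep$, for some $\theta_1,\theta_2>0$. By Kahane's inequality, $\|\tilde u(t)\|_p$ lies between $\|u_{\theta_1}(t)\|_p$ and $\|u_{\theta_2}(t)\|_p$. The first two claims follow from \eqref{scal} and Theorems \ref{thm:growth} and \ref{thm:decay}.

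For $\tilde u^S$, Step 1 of the proof of Proposition \ref{prop:var} gives $\log\|\tilde u^S(t)\|_p\ge\cv_t^\gamma(\theta_1p)$, and \eqref{Vlim} applies. For the upper bound, take an integer $k\ge p$. The Feynman-Kac formula for the $k$-th moment is monotone in the covariance. So $\|\tilde u^S(t)\|_p$ is at most the $L^k$ norm of the Stratonovich solution driven by $\sqrt{\theta_2}\,W$. Theorem \ref{thm:growth} and scaling conclude the proof.
\end{proof}

\end{document}
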